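\documentclass[pra,reprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Exact bounds on the enhancement of boson superfluidity in a one-dimensional Bose-Fermi mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies indicate that weakly coupled fermions strengthen the superfluid correlations of a boson chain near integer filling. We prove that, in the large-filling limit, this enhancement holds at every boson-fermion coupling. For any fermion density and interaction, and at any temperature, the boson correlation function at every distance and the superfluid stiffness are at least those of the pure chain at integer filling. The boson charge gap is at most that of the pure chain. With mobile fermions the ground-state inequality for the correlation function is strict. We also treat the Bose-Fermi Hubbard chain at unit boson filling. There, mobile fermions with $|U_{bf}|<U_{bb}$ increase the correlation at all distances to leading order in the boson hopping. A frozen fermion density wave destroys the exponential decay of the Mott insulator, however strong the boson repulsion: correlations larger than $1/(10r)$ occur at arbitrarily large distances $r$, for couplings $U_{bf}=U_{bb}+O(t_b)$.
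\end{abstract}
\maketitle

\section{Introduction}

Experiments on ultracold atoms can load bosons and fermions into one optical lattice, tune their coupling~\cite{Best}, and detect the boson-boson interaction that the fermions mediate~\cite{DeSalvo}. Whether the fermions help or hinder boson superfluidity has been debated. Linear response gives an induced attraction~\cite{Buchler}, and a perturbative mean-field theory predicts smaller Mott lobes~\cite{Lutchyn}. For the large-filling model, Refael and Demler~\cite{Refael} argued instead that slow fermions inhibit superfluidity through an orthogonality catastrophe, most strongly near half-integer filling. In one dimension the evidence is mainly numerical. Quantum Monte Carlo simulations show a shift of the Mott transition~\cite{Pollet} and, for spinful fermions, several competing instabilities~\cite{SKP}. Liu, Wu, Lou, and Chen~\cite{Liu} studied rings of about sixty sites at $U_{bb}/t=3$ with the density matrix renormalization group. They found that the boson correlation decays more slowly as $U_{bf}/t$ grows from $0$ to $3$, at fillings $0.935\le\rho_b\le1$, with either metallic or insulating fermions. They also observed superfluid and density-wave order together when the fermions are frozen. To our knowledge, the enhancement has not been proved in an extended system.

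At integer filling, the pure chain has a superfluid phase with power-law correlations and a gapped Mott phase~\cite{Cazalilla}. At unit filling the transition lies near $U_{bb}/t=3.3$~\cite{Kuhner}. Frozen alternating fermions act as a period-two superlattice. Simulations of that problem find a gapless region between the Mott and density-wave insulators~\cite{Rousseau}.

In this paper we establish the enhancement by exact inequalities. Our main result, Theorem~\ref{T1}, concerns the large-filling model. It needs neither weak coupling nor any assumption on the state of the fermions, and it holds for every system size. Theorems~\ref{T2} and~\ref{T3} concern the Hamiltonian of Ref.~\cite{Liu} at unit filling, with mobile and frozen fermions respectively.

The proofs build on several earlier ideas. Sum and difference variables for two copies of a system go back to Ginibre~\cite{Ginibre}, and Miyao~\cite{Miyao} treated quantum rotors without offset charges. The closest precursor of Theorem~\ref{T1} is the inequality of Regev and Stephens-Davidowitz for shifted lattice Gaussians~\cite{RSD}, which was applied to classical spin models in Ref.~\cite{AHPS}. Our strictness argument follows Lieb's spin-reflection positivity~\cite{Lieb}. Theorem~\ref{T3} uses the sign of a twist operator~\cite{LSM,NT} in the way Tasaki~\cite{Tasaki} used it to force a gap to close. The additional step here is a bound on the twist in terms of the boson correlation function. It adapts valence-bond loops~\cite{VB} to soft-core bosons. Related loop formulas for squared correlations are known for classical and spin-$\frac12$ XY models~\cite{vEL,HLRU}.

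\section{Model and method}

On a ring of $L\ge3$ sites, with fixed particle numbers $N_b$ and $N_f$, the Hamiltonian is
\begin{align}
H={}&-t\sum_x(b_x^\dagger b_{x+1}+\mathrm{H.c.})+\frac U2\sum_xn_x(n_x-1)\nonumber\\
&+g\sum_xn_xf_x+H_f,\label{H}\\
H_f={}&-t_f\sum_x(c_x^\dagger c_{x+1}+\mathrm{H.c.})+V\sum_xf_xf_{x+1}.\nonumber
\end{align}
Here $n_x=b_x^\dagger b_x$ and $f_x=c_x^\dagger c_x$. We abbreviate $t=t_b>0$, $U=U_{bb}>0$, $g=U_{bf}$, and $V=V_{ff}$. The couplings $g$ and $V$ may have either sign, and $t_f\ge0$.

When $t_f>0$ we take $N_f$ odd, as in Ref.~\cite{Liu}. A hop across the boundary then carries no fermion sign, so all off-diagonal elements of $H$ in the occupation basis are nonpositive. By the Perron-Frobenius theorem the ground state is unique and positive. For $t_f=0$ the same holds for each fermion pattern. We write $G(x,y)=\langle b_x^\dagger b_y\rangle$.

The large-filling limit is $\bar n\to\infty$ with $N_b=\bar nL+M$ and $t=J/\bar n$, where $\bar n$ and $M$ are integers. The variables $\nu_x=n_x-\bar n$ then range over all integers, subject to $\sum_x\nu_x=M$. Let $T_{xy}=e^{i(\theta_x-\theta_y)}$ raise $\nu_x$ and lower $\nu_y$ by one, and put
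\begin{equation}
C_{xy}=T_{xy}+T_{yx},\qquad A_{xy}=T_{xy}-T_{yx}.
\end{equation}
Both are real matrices in the number basis. We complete the square, using $f_x^2=f_x$, and drop terms that are constant or linear in $M$. This gives the rotor model of Ref.~\cite{Refael},
\begin{equation}
H_R=\frac U2\sum_x(\nu_x+\kappa f_x)^2-J\sum_xC_{x,x+1}+H_f,\label{HR}
\end{equation}
with $\kappa=g/U$. The correlation $G/\bar n$ becomes $\Gamma(x,y)=\frac12\langle C_{xy}\rangle$. Appendix~\ref{appA} proves the convergence.

A flux $\Phi$ acting on the bosons replaces $T_{x,x+1}$ by $e^{i\Phi/L}T_{x,x+1}$. We denote the partition function at inverse temperature $\beta$ by $Z(M,\Phi)$ and the free energy by $F(M,\Phi)$. A subscript $0$ refers to the pure boson chain with the same size, temperature, and boson parameters. The correlations $G_0$ and $\Gamma_0$ are always taken at integer filling, $M=0$.

Our method is to study two independent systems at once and to find variables in which their joint evolution has only nonnegative terms.

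\section{Analytical results}

We first allow the fermions to move, at large and then at unit boson filling. We then turn to the deep fermion insulator.

\subsection{Mobile fermions: large filling}

\begin{theorem}\label{T1}
In the model (\ref{HR}), for all $L$, $M$, $J>0$, $g$, $V$, $t_f\ge0$, $\Phi$, and $0<\beta\le\infty$,
\begin{align}
\Gamma(x,y)&\ge\Gamma_0(x,y),\label{a}\\
F(M,\Phi)-F(M,0)&\ge F_0(0,\Phi)-F_0(0,0),\label{b}\\
\Delta_c(M)&\le\Delta_{c,0}(0),\label{c}
\end{align}
where $\Delta_c(M)=F(M+1,0)+F(M-1,0)-2F(M,0)$. If $g\ne0$, $t_f>0$, and $0<N_f<L$, then (\ref{a}) is strict in the ground state for all $x\ne y$.
\end{theorem}

\emph{Proof.} Let $\beta<\infty$ and expand $e^{-\beta H_R}$ in $t_f$. For a boson operator $O$ this gives
\begin{equation}
\Tr(Oe^{-\beta H_R})=\int\rho(df)\,\Tr(O\,\mathcal U_f).
\end{equation}
The integral runs over periodic, piecewise constant fermion histories $f(\tau)$. The operator $\mathcal U_f$ is the time-ordered boson propagator with offsets $\kappa f_x(\tau)$. The measure $\rho$ contains the factors from $t_f$ and $V$. It is nonnegative and does not depend on $M$ or $\Phi$.

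Fix a history, and add an independent pure chain with charges $\nu'$, total charge $M'$, and flux $\Phi'$. Set
\begin{equation}
m=\nu+\nu',\qquad m'=\nu-\nu'.
\end{equation}
This is a bijection onto the pairs of integer vectors that have totals $M+M'$ and $M-M'$ and satisfy $m\equiv m'\pmod 2$ at every site. The charging energy separates:
\begin{equation}
\frac U2\sum_x\big[(\nu_x+\kappa f_x)^2+\nu_x'^2\big]=D_f(m)+D_f(m'),
\end{equation}
where $D_f(m)=\frac U4\sum_x(m_x+\kappa f_x)^2$. Both new variables feel the same offsets.

The hops transform as $T\otimes1\to T\otimes T$ and $1\otimes T\to T\otimes T^{-1}$. Write $C(\Phi)=e^{i\Phi/L}T+e^{-i\Phi/L}T^{-1}$ on a bond, and $\Phi_\pm=(\Phi\pm\Phi')/2$. Multiplying out, we find
\begin{align}
C(\Phi)\otimes1+1\otimes C(\Phi')&\to C(\Phi_+)\otimes C(\Phi_-),\label{sum}\\
C_{xy}\otimes1-1\otimes C_{xy}&\to A_{xy}\otimes A_{xy}.\label{diff}
\end{align}

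Now expand the joint propagator in $J$. A term is labeled by a list $\omega$ of bonds and ordered times. By (\ref{sum}), it equals $K(\Phi_+)\otimes K(\Phi_-)$. Here $K(\Phi)$ is the time-ordered product of the factors $C(\Phi)$ on the listed bonds, with $\exp(-\int D_{f(\tau)}d\tau)$ in between. For a parity pattern $p\in\{0,1\}^L$, define
\begin{equation}
Y(S,\Phi;O)=\sum_{\substack{m\equiv p\\ \sum_xm_x=S}}\langle m|O\,K(\Phi)|m\rangle ,
\end{equation}
and omit $O$ when it is the identity. Let $\int d\lambda$ denote the sum over $p$ and the integration over $f$ and $\omega$, including the powers of $J$. This is a nonnegative measure. All series converge absolutely, because the hops are bounded and $D_f$ grows quadratically. Taking traces gives
\begin{multline}
Z(M,\Phi)\,Z_0(M',\Phi')\\
=\int d\lambda\;Y(M+M',\Phi_+)\,Y(M-M',\Phi_-).\label{master}
\end{multline}

To prove (\ref{a}), take $M'=\Phi=\Phi'=0$ and insert (\ref{diff}):
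\begin{multline}
2Z(M,0)Z_0(0,0)\,\big[\Gamma(x,y)-\Gamma_0(x,y)\big]\\
=\int d\lambda\;Y(M,0;A_{xy})^2.\label{squares}
\end{multline}
All matrices involved are real, so the right side is nonnegative.

To prove (\ref{b}), note that $Y(M,-\Phi/2)$ is the complex conjugate of $Y(M,\Phi/2)$. Two uses of (\ref{master}) give
\begin{align}
Z(M,\Phi)Z_0(0,0)&=\int d\lambda\,Y(M,\Phi/2)^2\nonumber\\
&\le\int d\lambda\,|Y(M,\Phi/2)|^2\nonumber\\
&=Z(M,0)Z_0(0,\Phi).
\end{align}

To prove (\ref{c}), take $M'=1$ and zero flux in (\ref{master}), and apply the Cauchy-Schwarz inequality:
\begin{multline}
\big[Z(M,0)Z_0(1,0)\big]^2\\
\le Z(M+1,0)\,Z(M-1,0)\,Z_0(0,0)^2.
\end{multline}
Since $Z_0(1,0)=Z_0(-1,0)$, the logarithm of this is (\ref{c}).

The ground-state inequalities follow by letting $\beta\to\infty$. Strictness is proved in Appendix~\ref{appA}. \hfill$\square$

The inequalities contain no size-dependent constants, so they pass to the thermodynamic limit. If the two correlations decay as $r^{\alpha}$ and $r^{\alpha_0}$, then $\alpha\ge\alpha_0$. The second order of (\ref{b}) in $\Phi$ compares the superfluid stiffnesses. Thus the whole superfluid region of the pure chain survives at every coupling, whether the fermions form a metal, a crystal, or a separated domain.

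In particular, an orthogonality catastrophe cannot push the coherence of the chain below that of the pure system at integer filling. The numerical correlations of Ref.~\cite{Liu} do fall below their decoupled values at large $U_{bf}$, and we see that this is an effect of finite filling. The theorem makes no comparison with a pure chain at fractional filling, where Refs.~\cite{Refael,Liu} report suppression.

Strictness and the convergence in Appendix~\ref{appA} give a statement about the original Hamiltonian (\ref{H}). Fix a ring, $J$, $U$, $V$, $t_f>0$, $0<N_f<L$, and any $g\ne0$. Then for all sufficiently large integer fillings $\bar n$, the ground state with $t=J/\bar n$ has $G(x,y)>G_0(x,y)$ for every $x\ne y$.

The proof of (\ref{a})--(\ref{c}) used only that $\rho\ge0$ and that the boson hopping amplitudes are nonnegative. These inequalities therefore also hold with an arbitrary trap or random potential added to the mixture. They hold as well for bosons on a lattice of any dimension, coupled to fermions that move along chains without a sign.

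\subsection{Mobile fermions: unit filling}

We return to (\ref{H}) with $N_b=L$, $t_f>0$, and $0<N_f<L$. The ground state is translation invariant, so we write $G(r)=G(0,r)$.

\begin{theorem}\label{T2}
Let $|g|<U$, with $V$ and $L$ arbitrary.

(a) For every $t>0$, the nearest-neighbor correlations, regarded as functions of the hopping $t'$, satisfy
\begin{equation}
\int_0^t\big[G(1)-G_0(1)\big]\,dt'\ge0 .
\end{equation}

(b) For $1\le r<L/2$ one has $G(r)=a_r(g)t^r+O(t^{r+1})$, and $a_r(g)>a_r(0)$ for $g\neq0$.
\end{theorem}

\emph{Proof.} Let $\nu_x=n_x-1$, and let $E_f$ be the ground-state energy of $H_f$. Since $\sum_x\nu_x=0$, we may replace $f_x$ by $f_x-\frac12$ in $\sum_x\nu_xf_x$. Hence
\begin{equation}
\frac U2\sum_x\nu_x^2+g\sum_x\nu_xf_x\ge\frac{U-|g|}2\sum_x|\nu_x|.\label{atomic}
\end{equation}
At $t=0$ the ground state $\Omega$ is therefore unique and has $\nu\equiv0$. Its energy is $E(0)=E_f+gN_f$, while $E_0(0)=0$.

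(a) The product of the pure boson and pure fermion ground states gives the variational bound $E(t)\le E_0(t)+E_f+gN_f$. This is an equality at $t=0$. Integrating $dE/dt=-2LG(1)$ and its counterpart for $E_0$ proves the claim.

(b) The state $\Omega$ is isolated, so $G(r)$ is analytic near $t=0$. We expand
\[
\frac{\langle\Omega|e^{-\beta H}b_0^\dagger b_r\,e^{-\beta H}|\Omega\rangle}{\langle\Omega|e^{-2\beta H}|\Omega\rangle}
\]
in $t$ and let $\beta\to\infty$. The first nonzero order is $t^r$. At this order one hop crosses each bond from $0$ to $r$, at times $\tau_1,\dots,\tau_r$. These times determine a boson history $\nu_x(s)$ that vanishes outside a bounded interval, and
\begin{equation}
a_r(g)=\int d^r\tau\;w(\tau)\;\mathbb E\,e^{-g\sum_x\int\nu_x(s)f_x(s)\,ds}.
\end{equation}
Here $w>0$ is the weight of the history in the pure chain. The symbol $\mathbb E$ is the average over imaginary-time histories in the ground state of $H_f$, which is a probability measure because there is no sign. The integral converges by (\ref{atomic}).

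The exponent has mean zero, since $\mathbb Ef_x(s)=N_f/L$ and $\sum_x\nu_x(s)=0$. Jensen's inequality gives $a_r(g)\ge a_r(0)$.

For strictness, note that each fermion configuration $f$ has a positive probability of remaining fixed throughout the interval. The exponent then equals $-g\sum_xu_xf_x$, with $u_x=\int\nu_x\,ds$. We have $\sum_xu_x=0$ and $u_0=\tau_1$. For $\tau_1\ne0$ the vector $u$ is not constant, so the exponent depends on $f$ and Jensen's inequality is strict. \hfill$\square$

On any given ring, sufficiently strong boson repulsion therefore gives enhancement at all distances $r<L/2$. Part (a) is weaker in form, but it is nonperturbative and uniform in $L$.

\subsection{Frozen fermions: $t_f=0$}

Let $L$ be even and let the fermions occupy the odd sites. This is the deep insulator considered in Ref.~\cite{Liu}.

At large filling with $M=0$, superfluid and density-wave order coexist at every $g\ne0$ whenever the pure chain is superfluid. Indeed, (\ref{a}) holds for each fixed fermion pattern, and the staggered density $d=L^{-1}\sum_x(-1)^x\langle\nu_x\rangle$ obeys
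\begin{equation}
|d|\ge\frac{|g|}{4U}\,\Gamma_0(0,1)^2 .\label{dw}
\end{equation}
To prove this, write the coupling as $-\frac g2\sum_x(-1)^x\nu_x$. Use the trial state $e^{i\eta S}\Psi_0$, where $\Psi_0(\theta)$ is the real ground state of the pure chain and $S=\sum_x(-1)^x\sin(\theta_x-\theta_{x+1})$. The unitary leaves the hopping unchanged and shifts $\nu_x$ by
\[
\eta(-1)^x\big[\cos(\theta_x-\theta_{x+1})+\cos(\theta_{x-1}-\theta_x)\big].
\]
The cross term in the charging energy vanishes because $\Psi_0$ is real. Hence
\[
E(g)-E(0)\le L\big[2U\eta^2-g\eta\,\Gamma_0(0,1)\big].
\]
Concavity of $E(g)$ gives $-gLd/2\le E(g)-E(0)$. Minimizing over $\eta$ yields (\ref{dw}).

At unit filling, the frozen fermions have a much larger effect on a Mott insulator. Let $\hat G(r)$ be the maximum of $G(x,y)$ over pairs of sites at distance $r$ on the ring.

\begin{theorem}\label{T3}
There are absolute constants $C$ and $R_0$ with the following property. Let $N_b=L$ and $U\ge Ct$, let $R\ge R_0$ be an integer, and let $L>2R$ be even. Then there is a coupling $g$ with $|g-U|\le Ct$ at which
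\begin{equation}
\sum_{r\ge1}\min(r,R)^2\,\hat G(r)^2\ge\frac{R}{4\pi^2}.\label{crit}
\end{equation}
If $r_0\ge1$ and $R\ge300r_0^3$, then at this coupling
\begin{equation}
\hat G(r)>\frac1{10r}\quad\text{for some }r\ge r_0.\label{point}
\end{equation}
More generally, suppose the pure chain at $N_b=L$ has a gap of at least $\Delta>0$ for all $L$ and all hoppings in $[0,t]$. Then (\ref{crit}) and (\ref{point}) hold at some $g>0$, provided $R>2\pi^2t/\Delta$ and $L>2R$.
\end{theorem}

Thus no bound $Ae^{-r/\xi}$ on the correlation can hold uniformly in $g$ and $L$, even deep inside the Mott phase of the pure chain. The proof rests on the following inequality, established in Appendix~\ref{appB}.

\begin{lemma}\label{L1}
Consider the ground state of a Bose-Hubbard ring with $t>0$, $U\ge0$, and any on-site potential. For real numbers $\phi_x$, let $z=\langle\exp(i\sum_x\phi_xn_x)\rangle$, and let $\delta_{xy}$ be the distance from $\phi_x-\phi_y$ to $2\pi\mathbb Z$. Then
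\begin{equation}
1-|z|^2\le\frac12\sum_{x,y}\delta_{xy}^2\,G(x,y)^2 .\label{twist}
\end{equation}
\end{lemma}

\emph{Proof of Theorem~\ref{T3}.} Take $\phi_x=\pi(1+x/R)$ for $|x|\le R$ and $\phi_x=0$ elsewhere, and put $W=\exp(i\sum_x\phi_xn_x)$. The reflection $x\to-x$ is a symmetry and maps $W$ to $W^\dagger$, so $z=\langle W\rangle$ is real. It is continuous in the parameters wherever the ground state is unique. It equals $-1$ in the state with one boson per site. It equals $+1$ in the state with two bosons on each even site.

A gap prevents $z$ from vanishing. The densities on the two sublattices add up to $2$, so $G(x,x+1)\le1$ and $\hat G\le2$. If the gap is at least $\Delta$, then
\begin{align}
\Delta(1-z^2)&\le\langle W^\dagger HW\rangle-E\nonumber\\
&=2t\sum_x\big[1-\cos(\phi_{x+1}-\phi_x)\big]G(x,x+1)\nonumber\\
&\le 2\pi^2t/R.\label{lsm}
\end{align}
Hence $z\neq0$ when $R>2\pi^2t/\Delta$.

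We use the following case of Theorem~1 of Yarotsky~\cite{Yarotsky}. Consider a ring of bosons with hopping $t$ and period-two site energies that satisfy $\varepsilon_x(k_x)=0$ and $\varepsilon_x(n)\ge\epsilon(n-k_x)^2$, where $k_x\in\{0,1,2\}$. There are absolute constants $C_0,\gamma>0$ such that, for $\epsilon\ge C_0t$, the ground state is unique and the gap is at least $\gamma\epsilon$ for all even $L$. The relative form bound required in that theorem follows from $\pm(b_x^\dagger b_y+\mathrm{H.c.})\le n_x+n_y$ and $n\le(n-k)^2+2$.

Set $C=2C_0$, $\epsilon=C_0t\le U/2$, and $g_\pm=U\pm2\epsilon$. Subtract $\mu N_b$ from $H$, with $\mu=(U+g)/2$. Up to constants, the site energies at $g_-$ are
\[
\tfrac U2\nu^2\mp\tfrac{g_-}2\nu\ge\epsilon\nu^2,\qquad \nu=n-1,
\]
on even and odd sites respectively. At $g_+$ they are
\begin{align*}
\tfrac U2\nu^2+(\tfrac U2-\epsilon)\nu&\ge\epsilon\nu^2,\quad\nu=n-2&&\text{(even sites)},\\
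\tfrac U2n(n-1)+\epsilon n&\ge\epsilon n^2&&\text{(odd sites)}.
\end{align*}
At both couplings the gap is therefore at least $\gamma\epsilon$ for every hopping in $[0,t]$. By continuity from zero hopping, the ground state has $N_b=L$.

Choose $R_0>2\pi^2/(\gamma C_0)$. By (\ref{lsm}), $z$ keeps the sign it has at zero hopping. Thus $z<0$ at $g_-$ and $z>0$ at $g_+$, and $z$ vanishes at some coupling in between.

Under the more general hypothesis, (\ref{lsm}) gives $z<0$ at $g=0$. As $g\to\infty$ on a fixed ring, the bosons leave the odd sites. The even sites decouple, and the repulsion selects two bosons on each. Hence $z\to1$, and again $z$ has a zero.

Apply Lemma~\ref{L1} at the zero. For sites at distance $r$ we have $\delta_{xy}\le\pi\min(r,R)/R$. Moreover $\delta_{xy}=0$ unless one of the two sites lies in $|x|<R$. There are fewer than $2R$ such sites, and each has at most two partners at a given distance. Therefore
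\[
1\le\frac{4\pi^2}{R}\sum_{r\ge1}\min(r,R)^2\hat G(r)^2,
\]
which is (\ref{crit}).

If (\ref{point}) failed, the left side of (\ref{crit}) would be at most $\frac43r_0^3+R/50$. For $R\ge300r_0^3$ this is less than $R/(4\pi^2)$, a contradiction. \hfill$\square$

Theorem~\ref{T3} remains true with the cutoff $n_x\le2$ used in Ref.~\cite{Liu}; see Appendix~\ref{appB}. We note that the largest enhancement in that work, with mobile fermions at $U_{bb}/t=3$, also occurs near $U_{bf}=U_{bb}$.

\section{Conclusions}

We have shown that, at large filling, fermions on a chain never reduce the boson correlation or stiffness below those of the pure chain at integer filling. This holds for every coupling, fermion density, fermion interaction, and temperature, and the gain in the correlation is the sum of squares (\ref{squares}). At unit filling, mobile fermions enhance the correlation to leading order in the hopping throughout $0<|U_{bf}|<U_{bb}$. Frozen alternating fermions remove the exponential decay of the Mott insulator at arbitrarily strong repulsion.

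These results have definite limits. We have not proved that the decay exponent improves strictly, or that the transition point shifts strictly, in the thermodynamic limit. The filling needed to transfer Theorem~\ref{T1} to the Hamiltonian (\ref{H}) may depend on the ring size, so the particular point $U_{bb}/t=3$, $\rho_b=1$ still rests on numerics. The coupling in Theorem~\ref{T3} may depend on $R$ and $L$, and we do not claim a superfluid interval of finite width. Within these limits, inequality (\ref{a}) has no adjustable parameters and can be tested through interference measurements at high filling.

\appendix

\section{Strict inequality and the large-filling limit}\label{appA}

Let $\Psi(f,\nu)>0$ and $\Psi_0(\nu')>0$ be the normalized ground states of the mixture and of the pure chain. For each fermion configuration $f$, define the Hilbert-Schmidt matrix
\begin{equation}
X_f(m,m')=\Psi\Big(f,\frac{m+m'}2\Big)\Psi_0\Big(\frac{m-m'}2\Big)
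\end{equation}
for $m\equiv m'\pmod2$, and set it to zero otherwise. Both $m$ and $m'$ have total $M$.

By the expansion used for Theorem~\ref{T1}, the joint propagator acts on such families of matrices as
\begin{equation}
X_f\mapsto\sum_{f'}\int K\,X_{f'}\,K^{\mathsf T}.\label{cp}
\end{equation}
The integral has nonnegative weights and runs over lists $\omega$ and fermion histories from $f'$ to $f$. This map preserves positive semidefiniteness. Start from $|m_0\rangle\langle m_0|$ for every $f$, with $m_0$ any basis vector. This family has positive overlap with the ground state, so letting $\beta\to\infty$ shows that every $X_f$ is positive semidefinite.

We claim that each $X_f$ has trivial kernel. The family $(X_f)$ is an eigenvector of (\ref{cp}). Hence $X_fv=0$ implies $X_{f'}K^{\mathsf T}v=0$ for almost every history.

The history with no hops has positive weight, so $\ker X_f$ is invariant under $e^{-\beta D_f}$ for all $\beta$. Histories with a single fermion hop, in the limit $\beta\to0$, show that $\ker X_f\subset\ker X_{f'}$ for neighboring configurations. Since $t_f>0$, all configurations are connected, and all the kernels coincide.

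The projector onto this common kernel therefore commutes with all the diagonal operators $e^{-\beta D_f}$. Now
\[
D_f(m)-D_{f'}(m)=\tfrac g2\sum_xm_x(f_x-f'_x)+\text{const}.
\]
For $g\ne0$ and $0<N_f<L$, these numbers determine every difference $m_x-m_y$, and hence $m$ itself. The projector is thus diagonal in the number basis. But $X_f(m,m)=\Psi(f,m)\Psi_0(0)>0$ for every $m$, so the projector is zero.

Finally, (\ref{diff}) gives
\begin{align}
2\big[\Gamma(x,y)-\Gamma_0(x,y)\big]&=\sum_f\Tr\big(X_fA_{xy}X_fA_{xy}^{\mathsf T}\big)\nonumber\\
&=\sum_f\big\|X_f^{1/2}A_{xy}X_f^{1/2}\big\|_{\rm HS}^2 .
\end{align}
This is positive, because $X_f^{1/2}$ is injective with dense range and $A_{xy}\ne0$.

For the limit $\bar n\to\infty$, observe that $b_x^\dagger b_y/\bar n$ has matrix elements
\[
\sqrt{(\bar n+\nu_x+1)(\bar n+\nu_y)}\,/\bar n .
\]
Extend them by zero to configurations with some $\nu_x<-\bar n$. These extra states decouple, and their energies diverge with $\bar n$. At fixed $L$ and $M$, the elements are bounded by $L+|M|+1$ and tend to $1$. So $b_x^\dagger b_y/\bar n\to T_{xy}$ strongly, with bounded norms.

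The remaining part of the Hamiltonian does not depend on $\bar n$, up to a constant, and has compact resolvent. The full resolvents therefore converge in norm. The nondegenerate ground states converge as well, and $G/\bar n\to\Gamma$.

\section{Loop representation and proof of Lemma~\ref{L1}}\label{appB}

Take two copies $b$ and $b'$ of the ring, each with $N$ bosons, and call the copy label a color. For a list $\mathcal D$ of $N$ pairs of sites, with repetitions allowed, put
\begin{equation}
|\mathcal D\rangle=\prod_{(x,y)\in\mathcal D}\big(b_x^\dagger b_y'^\dagger+b_x'^\dagger b_y^\dagger\big)|0\rangle .
\end{equation}
We call the $2N$ endpoints slots. The state is a sum over colorings of the slots in which partners have opposite colors.

We first show that the doubled ground state has the form
\begin{equation}
\Psi\otimes\Psi=\sum_{\mathcal D}w_{\mathcal D}|\mathcal D\rangle,\qquad w_{\mathcal D}\ge0.\label{cone}
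\end{equation}
With $s_x=n_x+n_x'$ and $B_x=b_xb_x'$, the interaction on site $x$ is
\[
\tfrac U2s_x(s_x-1)-UB_x^\dagger B_x .
\]
Each $|\mathcal D\rangle$ is an eigenvector of every $s_x$, and the potential depends only on the $s_x$. The hop $b_x^\dagger b_y+b_x'^\dagger b_y'$ moves one slot and keeps its color. The operator $B_x^\dagger$ adds the pair $(x,x)$, with a factor $\frac12$. The operator $B_x$ removes two slots of opposite color at $x$. If they were partners, this gives a factor $2$. Otherwise their former partners become a pair.

It follows that a large constant minus the doubled Hamiltonian maps each $|\mathcal D\rangle$ to a nonnegative combination of such states. The doubled propagator therefore preserves the cone that they generate, which is finitely generated and hence closed. The vector $(\sum_xb_x^\dagger)^N(\sum_xb_x'^\dagger)^N|0\rangle$ lies in this cone and overlaps $\Psi\otimes\Psi$. Projecting onto the ground state proves (\ref{cone}).

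By Wick's theorem, $\langle\mathcal D'|\mathcal D\rangle$ is a sum over site-preserving bijections between the slots of $\mathcal D$ and those of $\mathcal D'$. For each bijection, the two pairings form closed loops, each with an even number of slots. The colors alternate around a loop, so each loop has two colorings. The weights $w_{\mathcal D}w_{\mathcal D'}2^{\#\text{loops}}$ therefore define a probability measure. We denote its average by $\mathbb E$ and use it in two ways.

First, $|z|^2$ is the expectation of $\exp[i\sum_x\phi_x(n_x-n_x')]$. For a loop $\ell$ with successive slots at sites $x_1,\dots,x_{2k}$, let $\Theta_\ell=\sum_j(-1)^j\phi_{x_j}$. Summing over the two colorings gives
\begin{equation}
|z|^2=\mathbb E\prod_\ell\cos\Theta_\ell .\label{zl}
\end{equation}

Second, for $x\ne y$, $G(x,y)^2$ is the expectation of $b_x^\dagger b_x'\,b_y'^\dagger b_y$. This operator recolors one slot at $x$ and one at $y$, in opposite directions. A loop containing only one recolored slot has no consistent coloring. A loop containing both has exactly one, instead of two. Hence
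\begin{equation}
G(x,y)^2=\tfrac12\,\mathbb E\,\mathcal N_{xy},\label{gl}
\end{equation}
where $\mathcal N_{xy}$ counts the pairs formed by a slot at $x$ and a slot at $y$ on the same loop.

To compare (\ref{zl}) and (\ref{gl}), match the $k$ odd slots of a loop with its $k$ even slots in any way. The distance from $\Theta_\ell$ to $2\pi\mathbb Z$ is at most the sum of $\delta$ over the matched pairs. By the Cauchy-Schwarz inequality, its square is at most $k$ times the sum of $\delta^2$. Averaging over all matchings, we obtain
\[
1-\cos\Theta_\ell\le\frac12\sum_{i\text{ odd}}\sum_{j\text{ even}}\delta_{x_ix_j}^2\le\frac14\sum_{i,j}\delta_{x_ix_j}^2 .
\]
For numbers $q_\ell\in[-1,1]$ one has $1-\prod_\ell q_\ell\le\sum_\ell(1-q_\ell)$. Therefore
\[
1-|z|^2\le\frac14\sum_{x,y}\delta_{xy}^2\,\mathbb E\,\mathcal N_{xy},
\]
and (\ref{gl}) turns this into (\ref{twist}). \hfill$\square$

With the cutoff $n_x\le2$, one must also apply the projector onto $n_x,n_x'\le2$. It equals the identity for $s_x\le2$, $\frac12B_x^\dagger B_x$ for $s_x=3$, $\frac14(B_x^\dagger)^2B_x^2$ for $s_x=4$, and zero for $s_x\ge5$. Each of these preserves the cone. Hence (\ref{cone}), Lemma~\ref{L1}, and Theorem~\ref{T3} hold for the truncated model as well.

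\begin{thebibliography}{99}
\bibitem{Best} Th. Best \emph{et al.}, Phys. Rev. Lett. \textbf{102}, 030408 (2009).
\bibitem{DeSalvo} B. J. DeSalvo, K. Patel, G. Cai, and C. Chin, Nature \textbf{568}, 61 (2019).
\bibitem{Buchler} H. P. B\"uchler and G. Blatter, Phys. Rev. Lett. \textbf{91}, 130404 (2003).
\bibitem{Lutchyn} R. M. Lutchyn, S. Tewari, and S. Das Sarma, arXiv:0806.2865.
\bibitem{Refael} G. Refael and E. Demler, Phys. Rev. B \textbf{77}, 144511 (2008).
\bibitem{Pollet} L. Pollet, C. Kollath, U. Schollw\"ock, and M. Troyer, Phys. Rev. A \textbf{77}, 023608 (2008).
\bibitem{SKP} J. Sch\"onmeier-Kromer and L. Pollet, arXiv:2210.10113.
\bibitem{Liu} C. Liu, Y. Wu, J. Lou, and Y. Chen, arXiv:2102.07101.
\bibitem{Cazalilla} M. A. Cazalilla, R. Citro, T. Giamarchi, E. Orignac, and M. Rigol, Rev. Mod. Phys. \textbf{83}, 1405 (2011).
\bibitem{Kuhner} T. D. K\"uhner, S. R. White, and H. Monien, Phys. Rev. B \textbf{61}, 12474 (2000).
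\bibitem{Rousseau} V. G. Rousseau \emph{et al.}, Phys. Rev. B \textbf{73}, 174516 (2006).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Miyao} T. Miyao, arXiv:1507.05355.
\bibitem{RSD} O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. \textbf{31}, 749 (2017).
\bibitem{AHPS} M. Aizenman, M. Harel, R. Peled, and J. Shapiro, arXiv:2110.09498.
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{LSM} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961).
\bibitem{NT} M. Nakamura and S. Todo, Phys. Rev. Lett. \textbf{89}, 077204 (2002).
\bibitem{Tasaki} H. Tasaki, Phys. Rev. Lett. \textbf{121}, 140604 (2018).
\bibitem{VB} B. Sutherland, Phys. Rev. B \textbf{37}, 3786 (1988); S. Liang, B. Dou\c{c}ot, and P. W. Anderson, Phys. Rev. Lett. \textbf{61}, 365 (1988).
\bibitem{vEL} D. van Engelenburg and M. Lis, Commun. Math. Phys. \textbf{399}, 85 (2023).
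\bibitem{HLRU} L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706.
\bibitem{Yarotsky} D. A. Yarotsky, Commun. Math. Phys. \textbf{261}, 799 (2006).
\end{thebibliography}
\end{document}
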